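\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\llog}{\log\log}
\newcommand{\lllog}{\log\log\log}

\title{The plain complexity of infinitely often $K$-trivial reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real is infinitely often $K$-trivial if infinitely many of its prefixes
have the least prefix-free complexity that their length allows, up to an
additive constant. The same condition for plain complexity defines the
infinitely often $C$-trivial reals. Barmpalias asked whether these two
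classes differ. We show that the first strictly contains the second, and
we determine the size of the gap. There is an infinitely often $K$-trivial
left-c.e.\ real whose plain complexity exceeds the minimum by
$\lllog n-O(1)$ at every length $n$, and this is optimal up to the
additive constant. The separation comes from two sharp thresholds for
computable approximations: $O(n)$ changes to the first $n$ bits make the
limit infinitely often $C$-trivial, while $O(n\llog n)$ changes make it
infinitely often $K$-trivial. In contrast, the two notions agree on all
reals computed by a sufficiently random oracle.
\end{abstract}

\section{Introduction}

A familiar way to classify an infinite binary sequence, or \emph{real}, is
by the Kolmogorov complexity of its prefixes. The classification may
depend on whether we use plain complexity $C$ or prefix-free complexity
$K$. For example, a real $X$ with $C(X\restr n)\le C(n)+O(1)$ for all $n$
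is computable (Chaitin \cite{Chaitin}), while the same bound for $K$ is
met by some noncomputable reals (Solovay \cite{Solovay}).

For complexity that is \emph{maximal infinitely often}, the choice makes
no difference. By Miller \cite{Miller04,Miller09} and Nies, Stephan and
Terwijn \cite{NST}, the reals that reach the maximum infinitely often, up
to a constant, are the 2-random reals in both cases. This article settles
the corresponding question for the minimum.

{\bf The two classes.} A real $X$ is \emph{infinitely often $K$-trivial}
if there is a constant $c$ such that
\[
K(X\restr n)\le K(n)+c\quad\text{for infinitely many $n$.}
\]
It is \emph{infinitely often $C$-trivial} if this holds with $C$ in place
of $K$. We abbreviate `infinitely often' to `i.o.'. The first class was
studied by Barmpalias and Vlek \cite{BV}, in connection with the
$K$-degrees. Barmpalias \cite{Barmpalias} asked whether the two classes
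are different, and the question is repeated in the recent list of Wang
\cite[Section 15]{Wang}. We know of no earlier answer.

\begin{thm}[Main result]\label{main}
The i.o.\ $C$-trivial reals form a proper subclass of the i.o.\
$K$-trivial reals. More precisely:
\begin{enumerate}[(a)]
\item every i.o.\ $C$-trivial real is i.o.\ $K$-trivial;
\item every i.o.\ $K$-trivial real $X$ satisfies
$C(X\restr n)\le C(n)+\lllog n+O(1)$ for infinitely many $n$;
\item there is a left-c.e.\ i.o.\ $K$-trivial real $X$ such that
\[
C(X\restr n)\ \ge\ \log n+\lllog n-1\quad\text{for all sufficiently large $n$.}
\]
\end{enumerate}
\end{thm}

\begin{rem}[Optimality]
Since $C(n)\le\log n+O(1)$, the real in (c) has
$C(X\restr n)\ge C(n)+\lllog n-O(1)$ at all large lengths. So the bounds
in (b) and (c) match up to an additive constant. Also, `left-c.e.\ real'
cannot be strengthened to `c.e.\ set', because c.e.\ sets are i.o.\
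$C$-trivial by H\"olzl, Kr\"aling and Merkle \cite{HKM}.
\end{rem}

The real in (c) is not built to be i.o.\ $K$-trivial. It is the leftmost
real with the stated plain complexity, and its i.o.\ $K$-triviality
follows from a general fact about approximations. Say that $X$ is
\emph{approximable with $O(f(n))$ changes} if there are a computable
approximation $(X_s)$ to $X$ and a constant $b$ such that
\[
\big|\{s : X_{s+1}\restr n\ne X_s\restr n\}\big|\le b\cdot f(n)
\quad\text{for all sufficiently large $n$.}
\]

\begin{thm}[Two thresholds]\label{thresholds}
\leavevmode
\begin{enumerate}[(a)]
\item Every real that is approximable with $O(n)$ changes is i.o.\
$C$-trivial.
\item Every real that is approximable with $O(n\llog n)$ changes is i.o.\
$K$-trivial.
\end{enumerate}
Both bounds are sharp. For every computable order $h$, clause (a) fails
with $O(n\,h(n))$ changes and clause (b) fails with
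$O(n\,h(n)\llog n)$ changes, even for left-c.e.\ reals.
\end{thm}

Clause (a) is the known argument for c.e.\ sets, included for comparison.
The main work is in clause (b).

\subsection{Overview of this article}

Section \ref{context} recalls how earlier examples were obtained and
explains where the triple logarithm comes from. Section \ref{proofs}
proves Theorems \ref{main} and \ref{thresholds}. Section
\ref{applications} gives two applications. First, the real of Theorem
\ref{main}(c) has lower cones of different cardinalities for $K$- and
$C$-reducibility. Second, an oracle machine running on a random oracle
produces a separating real with probability $0$.

\subsection{Background, notation and terminology}\label{background}

Logarithms are to base $2$, and $X\restr n$ is the string of the first $n$
bits of $X$. We write $[\sigma]$ for the set of reals extending the string
$\sigma$, and $\mu$ for Lebesgue measure. An \emph{order} is a
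nondecreasing unbounded function on the natural numbers. A
\emph{computable approximation} to $X$ is a uniformly computable sequence
of reals converging bitwise to $X$. A real $X$ is \emph{left-c.e.}\ if
$0.X$ is the limit of a computable nondecreasing sequence of rationals.
We fix a computable approximation $K_s$ to $K$ that is nonincreasing in
$s$, where the value $\infty$ is allowed.

We use the following standard facts, which can be found in Downey and
Hirschfeldt \cite[Chapter 3]{DH}. First, $\sum_n 2^{-K(n)}\le 1$ and
\begin{equation}\label{CK}
C(n)\le\log n+O(1),\qquad
C(n)-O(1)\le K(n)\le C(n)+2\log C(n)+O(1).
\end{equation}
Second, Chaitin's counting theorem says that
\begin{equation}\label{counting}
\parbox{12.5cm}{for each $c$ there is $b$ such that, for every $n$, at
most $b$ strings $\sigma$ of length $n$ satisfy $K(\sigma)\le K(n)+c$.}
\end{equation}
Third, a \emph{request} is a pair $(\sigma,k)$ of a string and a natural
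number, and its \emph{weight} is $2^{-k}$. The Kraft--Chaitin theorem says
that
\begin{equation}\label{KC}
\parbox{12.5cm}{if $L$ is a c.e.\ set of requests with finite total
weight, then there is $d$ such that $K(\sigma)\le k+d$ for all
$(\sigma,k)\in L$.}
\end{equation}

\section{Information in the length of a prefix}\label{context}

This section provides context and credits the ideas that we borrow. The
proofs do not depend on it.

\subsection{Previous work: coding into lengths}

The length of a string can carry information about its bits. This
observation goes back to Martin-L\"of's work on complexity oscillations
\cite{ML}, and it accounts for the standard examples in our two classes.
If $A$ is a c.e.\ set, then $A\restr n$ is determined by $n$ and the
number of elements of $A$ below $n$, as Barzdins \cite{Barzdins} noticed.
Storing this count in a length gives infinitely many $m$ from which
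$A\restr m$ can be computed. In this way one sees that c.e.\ sets are
i.o.\ $C$-trivial \cite{HKM} and i.o.\ $K$-trivial \cite{BV}.

An argument of this kind cannot separate the classes, since a prefix that
is computable from its length has minimal complexity in both senses. In
fact, Lemma \ref{char} shows that it yields exactly the i.o.\ $C$-trivial
reals.

\subsection{The complexity of a length as extra information}

A shortest prefix-free description of $n$ determines $K(n)$ as well as
$n$. G\'acs \cite{Gacs} showed that the complexity of an object can be
hard to compute from the object itself. When $K(n)\ge\log n$, there are
only $O(\llog n)$ possible values of $K(n)$. So one may hope to describe
$\llog n$ times as many prefixes with the help of $K(n)$ as without it,
which amounts to $\lllog n$ extra bits.

The difficulty is that we do not control $K(n)$. It may drop after we have
relied on its value, and our own descriptions contribute to the drop. Our
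method of raising weights in stages, and giving up a length that has
become too simple, is modelled on the game proofs of G\'acs's theorem and
related results by Bauwens and Shen \cite{BS}. Wasted descriptions are
charged to the universal machine, in the manner of Ku\v{c}era and Slaman
\cite{KS}. Those papers treat finite strings and halting probabilities
respectively. Here a single real must have minimal prefix-free complexity
at infinitely many lengths while avoiding minimal plain complexity at all
large lengths.

\section{Proof of Theorems \ref{main} and \ref{thresholds}}\label{proofs}

Sections \ref{inclusion} and \ref{upper} prove clauses (a) and (b) of
Theorem \ref{main}. Section \ref{leftmost} produces reals of high plain
complexity whose approximations change rarely. Section \ref{key} contains
the main construction, and Section \ref{assembly} combines the lemmas.

\subsection{A characterization of the i.o.\ $C$-trivial reals}
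\label{inclusion}

\begin{lem}\label{char}
The following are equivalent for a real $X$:
\begin{enumerate}[(i)]
\item $X$ is i.o.\ $C$-trivial;
\item for some $c$, we have $C(X\restr n)\le\log n+c$ for infinitely many
$n$;
\item for some $c$, we have $C(X\restr n\mid n)\le c$ for infinitely many
$n$.
\end{enumerate}
Each of them implies that $X$ is i.o.\ $K$-trivial.
\end{lem}

\begin{proof}
Clause (i) implies (ii) by \eqref{CK}. If $C(X\restr n\mid n)\le c$, then
one of finitely many programs transforms any description of $n$ into
$X\restr n$. So (iii) implies both (i) and i.o.\ $K$-triviality.

Assume (ii), with $c$ a natural number. For infinitely many $n$ there is a
plain description $p$ of $X\restr n$ with $|p|\le\log n+c$. Different $n$
have different descriptions, so $|p|$ tends to infinity along these $n$.
When $|p|>c+1$, write $p=uv$ with $|u|=c+1$, and let $m$ be the number
with binary expansion $1v$. Since $|v|\le\log n-1$, we have
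\[
2^{|v|}\le m<2^{|v|+1}\le n.
\]
From $m$ and $u$ we can compute $p$, then $X\restr n$, and then its prefix
$X\restr m$. Hence $C(X\restr m\mid m)$ is bounded by a constant that
depends only on $c$. The numbers $m$ obtained in this way are unbounded,
so (iii) holds.
\end{proof}

\subsection{An upper bound on the gap}\label{upper}

\begin{lem}\label{gap}
For each $c$ there is $d$ such that, for all sufficiently large $n$, every
string $\sigma$ of length $n$ with $K(\sigma)\le K(n)+c$ satisfies
$C(\sigma)\le C(n)+\lllog n+d$.
\end{lem}

\begin{proof}
The sets $S_{n,k}=\{\tau : |\tau|=n,\ K(\tau)\le k+c\}$ are uniformly
c.e. By \eqref{counting} there is a constant $b$ that bounds the size of
$S_{n,K(n)}$. So $\sigma$ can be computed from $n$, $K(n)$ and its
position $j<b$ in the enumeration of this set.

Let $p$ be a shortest plain description of $n$ and let $q=|p|$. We may
assume that $q\ge2$. By \eqref{CK} there is a constant $a$ with
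\[
0\le K(n)-q+a\le 2\log q+2a.
\]
Hence the pair $(K(n)-q+a,\ j)$ can be written as a string $u$ of length
exactly $t(q)=\lceil\llog q\rceil+a'$, for a suitable constant $a'$.

The function $q\mapsto q+t(q)$ is computable and strictly increasing.
Therefore the length of $pu$ determines $q$, and we can split $pu$ into
$p$ and $u$. These give $n$, $K(n)$ and $j$, and hence $\sigma$. We
conclude that $C(\sigma)\le q+\llog q+O(1)$. The lemma follows, since
$q=C(n)\le\log n+O(1)$.
\end{proof}

\subsection{A left-c.e.\ real for each rate of change}\label{leftmost}

We use the leftmost path of an effectively closed set, and count how often
its approximation changes.

\begin{lem}\label{lower}
Let $F$ be a computable nondecreasing function on the positive integers,
with positive integer values, such that $F(n+1)/F(n)\to1$. There is a
left-c.e.\ real $X$ that is approximable with $O(F(n))$ changes and
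satisfies $C(X\restr n)>\log F(n)-1$ for all sufficiently large $n$.
\end{lem}

\begin{proof}
Choose $n_0$ such that $F(m+1)\le\frac32F(m)$ for all $m\ge n_0$ and
$4F(n_0)2^{-n_0}<1$. Then for $n\ge n_0$,
\begin{equation}\label{tail}
\sum_{m>n}F(m)2^{-m}\ \le\ F(n)2^{-n}\sum_{i\ge1}(3/4)^i\ =\ 3F(n)2^{-n}.
\end{equation}
Call a string $\sigma$ \emph{forbidden} if $|\sigma|\ge n_0$ and
$2^{C(\sigma)+1}\le F(|\sigma|)$. The forbidden strings form a c.e.\ set.
Fewer than $2^{k+1}$ strings have plain complexity at most $k$, and $F$ is
nondecreasing. Hence
\begin{equation}\label{few}
\text{there are at most $F(n)$ forbidden strings of length at most $n$.}
\end{equation}
By \eqref{tail} and \eqref{few}, the reals with a forbidden prefix have
measure at most $4F(n_0)2^{-n_0}<1$. Let $X$ be the lexicographically
least real with no forbidden prefix. It satisfies the required complexity
bound for all $n\ge n_0$.

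Enumerate the forbidden strings, at most one at each stage. Let $U_s$ be
the clopen set of reals that extend a string enumerated by stage $s$, and
let $X_s$ be the least real outside $U_s$. Each $X_s$ is eventually zero,
and the sequence $(X_s)$ is uniformly computable and lexicographically
nondecreasing. Its limit is at most $X$ and lies outside every $U_s$, so
it equals $X$. In particular $X$ is left-c.e.

Fix $n\ge n_0$. Suppose that $X_{s+1}\restr n$ differs from
$\sigma=X_s\restr n$. Every extension of $\sigma$ then lies to the left of
$X_{s+1}$, so $[\sigma]\subseteq U_{s+1}$. By monotonicity, different such
stages $s$ give different strings $\sigma$. There are two cases.
\begin{itemize}
\item The string enumerated at stage $s+1$ has length at most $n$. By
\eqref{few} this happens at most $F(n)$ times.
\item The string enumerated at stage $s+1$ is longer than $n$. Since
$X_s\notin U_s$, no prefix of $\sigma$ has been enumerated by stage $s+1$.
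So $[\sigma]$ is covered by forbidden strings longer than $n$. By
\eqref{tail} and \eqref{few}, this is true of at most $3F(n)$ strings
$\sigma$ of length $n$.
\end{itemize}
Thus $X_s\restr n$ changes at most $4F(n)$ times.
\end{proof}

\subsection{Minimal prefix-free complexity from an approximation}\label{key}

We now prove Theorem \ref{thresholds}(b). We work with a block of $2^\ell$
consecutive lengths and issue a new description whenever the approximation
changes. After every $O(2^\ell)$ changes we double the weight of our
descriptions, so the total weight spent on the block stays comparable to
the weight spent in its latest phase. If every length in the block becomes
too simple, then the universal machine has also spent that much there, and
we can afford to move to the next block.

\begin{lem}\label{construction}
If $X$ is approximable with $O(n\llog n)$ changes, then $X$ is i.o.\
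$K$-trivial.
\end{lem}

\begin{proof}
Fix an approximation $(X_s)$ and a positive integer $b$ such that
$X_s\restr n$ changes at most $bn\llog n$ times for all large $n$. Put
$p=10b$. Define sets of integers and weights by
\[
I_\ell=[2^\ell,2^{\ell+1}),\qquad
J_e=[2^{4e},2^{4e+1}),\qquad
w(\ell)=\sum_{n\in I_\ell}2^{-K(n)}.
\]
The blocks $I_\ell$ are pairwise disjoint, so $\sum_\ell w(\ell)\le1$. The
sets $J_e$ are also pairwise disjoint.

Let $r(\ell,s)$ be the number of stages $t<s$ such that
$X_{t+1}\restr 2^{\ell+1}\ne X_t\restr 2^{\ell+1}$. The \emph{phase} of
$\ell$ at stage $s$ is
\[
i(\ell,s)=\left\lfloor \frac{r(\ell,s)}{p\,2^\ell}\right\rfloor .
\]
It is computable and nondecreasing in $s$. There is $e_0\ge1$ such that
for all $e\ge e_0$, all $\ell\in J_e$ and all $s$,
\[
r(\ell,s)\le b\,2^{\ell+1}\log(\ell+1)\le b\,2^{\ell+1}(4e+1)\le e\,p\,2^\ell .
\]
Hence
\begin{equation}\label{phase}
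i(\ell,s)\le e\qquad\text{whenever $e\ge e_0$ and $\ell\in J_e$.}
\end{equation}

\emph{Construction.} We enumerate a set $L$ of requests by running one
procedure for each $e\ge e_0$. Procedure $e$ starts at stage $e$. It has a
current number $\ell\in J_e$, initially the least element of $J_e$. At
stage $s\ge e$ it computes
\[
i=i(\ell,s),\qquad k=\ell+2e-i,
\]
and calls a length $n\in I_\ell$ \emph{available} if $K_s(n)\ge k$.
\begin{enumerate}[(1)]
\item If some length is available, it takes the least available $n$ and
puts the request $(X_s\restr n,\,k)$ into $L$.
\item Otherwise it \emph{abandons} $\ell$, and its current number becomes
$\ell+1$.
\end{enumerate}

\emph{Each procedure settles on a block.} Suppose that procedure $e$
abandons $\ell$ in phase $i$. Then $K(n)<\ell+2e-i$ for all $2^\ell$
elements $n$ of $I_\ell$, so
\begin{equation}\label{abandon}
w(\ell)>2^{i-2e}\ge 2^{-2e}.
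\end{equation}
Since $\sum_\ell w(\ell)\le1$, the procedure abandons fewer than $2^{2e}$
numbers. As $J_e$ has $2^{4e}$ elements, the current number never leaves
$J_e$. It reaches a final value $\ell_e$, which is never abandoned.

\emph{The total weight is finite.} Fix $e$, $\ell\in J_e$ and $i$.
Consider the stages at which procedure $e$ issues a request while $\ell$
is current and in phase $i$. During these stages $k$ is constant, and
$K_s$ is nonincreasing in $s$. So the least available length $n$ is
nondecreasing, and it takes at most $2^\ell$ values. The counter
$r(\ell,s)$ is also nondecreasing, and it takes at most $p\,2^\ell$ values
during the phase.

The request issued at such a stage is determined by the pair
$(n,r(\ell,s))$. Since both coordinates are nondecreasing, at most
$(p+1)2^\ell$ different pairs occur. The requests of this phase therefore
have total weight at most
\[
(p+1)\,2^\ell\cdot2^{-(\ell+2e-i)}=(p+1)\,2^{i-2e}.
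\]
Summing a geometric series, we find that
\begin{equation}\label{spent}
\parbox{12.5cm}{the requests issued for $\ell$ in phases $0,\dots,i$ have
total weight at most $2(p+1)\,2^{i-2e}$.}
\end{equation}
If $\ell$ is abandoned, then \eqref{abandon} and \eqref{spent} bound the
weight spent on $\ell$ by $2(p+1)\,w(\ell)$. For the final number
$\ell_e$, \eqref{phase} and \eqref{spent} give the bound $2(p+1)\,2^{-e}$.
Each $\ell$ is handled by at most one procedure, so the total weight of
$L$ is at most
\[
2(p+1)\sum_\ell w(\ell)+2(p+1)\sum_{e\ge1}2^{-e}\ \le\ 4(p+1).
\]
By \eqref{KC} there is a constant $d$ such that $K(\sigma)\le k+d$ for all
$(\sigma,k)\in L$.

\emph{Each procedure succeeds.} Fix $e\ge e_0$ and let $\ell=\ell_e$.
Choose a stage $s$ so late that $\ell$ is current,
$X_s\restr2^{\ell+1}=X\restr2^{\ell+1}$, and $K_s(n)=K(n)$ for all
$n\in I_\ell$. Since $\ell$ is never abandoned, case (1) applies at this
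stage. So $L$ contains a request $(X\restr n,\,k)$ with $n\in I_\ell$ and
$k\le K(n)$. Hence
\[
K(X\restr n)\le K(n)+d.
\]
The constant $d$ does not depend on $e$, and different $e$ give different
lengths $n$. Thus $X$ is i.o.\ $K$-trivial.
\end{proof}

\subsection{The separation and the two thresholds}\label{assembly}

Let $\lambda(n)=\lceil\llog n\rceil$ for $n\ge4$, and $\lambda(n)=1$ for
$n<4$. This is a computable order with $\lambda(n+1)\le\lambda(n)+1$.

\begin{proof}[Proof of Theorem \ref{main}]
Clause (a) is part of Lemma \ref{char}, and clause (b) follows from Lemma
\ref{gap}. For (c), apply Lemma \ref{lower} with $F(n)=n\lambda(n)$. This
gives a left-c.e.\ real $X$ such that
$C(X\restr n)>\log n+\lllog n-1$ for all large $n$. It is approximable
with $O(n\llog n)$ changes, so it is i.o.\ $K$-trivial by Lemma
\ref{construction}. It is not i.o.\ $C$-trivial, by Lemma \ref{char}.
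\end{proof}

\begin{proof}[Proof of Theorem \ref{thresholds}]
Suppose that $X$ is approximable with $O(n)$ changes. The string
$X\restr2^\ell$ can be computed from $\ell$ and the total number of
changes of $X_s\restr2^\ell$. For some constant $a$ and all large $\ell$,
this number can be written with exactly $\ell+a$ bits, and the length of
the resulting string determines $\ell$. So
$C(X\restr2^\ell)\le\ell+O(1)$, and (a) follows from Lemma \ref{char}.
Clause (b) is Lemma \ref{construction}.

Now let $h$ be a computable order. Define $g(0)=1$ and
\[
g(n+1)=\min\big\{g(n)+1,\ \max\{1,h(n+1)\}\big\}.
\]
Then $g$ is a computable order with $g(n+1)\le g(n)+1$, and
$g(n)\le h(n)$ for all large $n$. Both $n\,g(n)$ and
$n\,g(n)\lambda(n)$ satisfy the hypothesis of Lemma \ref{lower}.

The first function gives a left-c.e.\ real $X$, approximable with
$O(n\,h(n))$ changes, such that $C(X\restr n)-\log n\to\infty$. By Lemma
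\ref{char} it is not i.o.\ $C$-trivial.

The second gives a left-c.e.\ real $X$, approximable with
$O(n\,h(n)\llog n)$ changes, such that
$C(X\restr n)-\log n-\lllog n\to\infty$. By Theorem \ref{main}(b) and
\eqref{CK} it is not i.o.\ $K$-trivial.
\end{proof}

\section{Two applications}\label{applications}

\subsection{Lower cones of different cardinalities}

Write $Y\le_K X$ if $K(Y\restr n)\le K(X\restr n)+O(1)$, and define
$Y\le_C X$ in the same way with $C$. Barmpalias and Vlek \cite{BV} showed
that an i.o.\ $K$-trivial real has only countably many
$\le_K$-predecessors. This does not extend to $\le_C$.

\begin{coro}
There is a left-c.e.\ real $X$ such that $\{Y : Y\le_K X\}$ is countable
and $\{Y : Y\le_C X\}$ has the cardinality of the continuum.
\end{coro}

\begin{proof}
Take $X$ from Theorem \ref{main}(c). The first set is countable by the
result just quoted. Let $t_i=2^{2^{2^i}}$, and let $Y$ be any real that is
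zero outside the positions $t_i$. There are continuum many such $Y$.

If $2^\ell\le n<2^{\ell+1}$ with $\ell\ge2$, then $t_i<n$ implies
$i\le\llog\ell$. So $Y\restr n$ is described by the binary expansion of
$n$ followed by the bits $Y(t_i)$ for $0\le i\le\llog\ell$. This
description has length $\ell+\lfloor\llog\ell\rfloor+2$, which determines
$\ell$, so it can be parsed. Therefore
\[
C(Y\restr n)\le\log n+\lllog n+O(1)\le C(X\restr n)+O(1).\qedhere
\]
\end{proof}

\subsection{The probability of a separating output}

For an oracle Turing machine $M$, let $M(Z)$ be the finite or infinite
binary sequence that $M$ prints on oracle $Z$. Although a separating real
can be left-c.e., no machine produces one with positive probability. The
reason is that a search for finite sets of strings can replace the
noneffective bound \eqref{counting}, up to a null set of oracles. Recall
that a real is \emph{weakly 3-random} if it belongs to no null $\Pi^0_3$
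class.

\begin{thm}\label{probability}
For every oracle Turing machine $M$, the set of oracles $Z$ such that
$M(Z)$ is infinite, i.o.\ $K$-trivial and not i.o.\ $C$-trivial has
measure $0$. Moreover, a real computed by a weakly 3-random oracle is
i.o.\ $K$-trivial if and only if it is i.o.\ $C$-trivial.
\end{thm}

\begin{proof}
For each $c$, let $S_c=\{\sigma : K(\sigma)\le K(|\sigma|)+c\}$. Let
$\mathcal D_c$ be the class of oracles $Z$ such that $M(Z)$ is infinite,
has infinitely many prefixes in $S_c$, and is not i.o.\ $C$-trivial. For
the first assertion it suffices to show that each $\mathcal D_c$ is null.

Suppose that $\mu(\mathcal D_c)>0$. By the Lebesgue density theorem there
is a string $\tau$ with
$\mu(\mathcal D_c\cap[\tau])>\frac23\,2^{-|\tau|}$. Let $b$ be the bound
given by \eqref{counting} for $c$. Call a set of strings \emph{thin} if it
has at most $b$ strings of each length, so that $S_c$ is thin. For a
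finite set $T$ of strings, let
\[
\mathcal G(T)=\{Z\in[\tau] : M(Z)\text{ has a prefix in }T\}.
\]
This class is effectively open, uniformly in $T$. For every $N$,
\begin{equation}\label{search}
\parbox{12.5cm}{there is a finite thin set $T$ of strings longer than $N$
such that $\mu(\mathcal G(T))>\frac23\,2^{-|\tau|}$.}
\end{equation}
Indeed, the classes $\mathcal G(\{\sigma\in S_c : N<|\sigma|\le N'\})$
increase with $N'$, and their union contains $\mathcal D_c\cap[\tau]$.

The condition on $T$ in \eqref{search} is $\Sigma^0_1$, so such a set can
be found effectively from $N$. Iterating, we compute finite thin sets
$T_0,T_1,\dots$ that satisfy the measure bound in \eqref{search}, with all
strings of $T_{j+1}$ longer than all strings of $T_j$. Their union $T$ is
thin and c.e. Hence $C(\sigma\mid|\sigma|)$ is bounded for $\sigma\in T$.

The oracles that lie in infinitely many $\mathcal G(T_j)$ form a subset of
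$[\tau]$ of measure at least $\frac23\,2^{-|\tau|}$. So one of them, say
$Z$, belongs to $\mathcal D_c$. Then $M(Z)$ has infinitely many prefixes
in $T$, and it is i.o.\ $C$-trivial by Lemma \ref{char}. This contradicts
$Z\in\mathcal D_c$.

For the second assertion, we check that $\mathcal D_c$ is a $\Pi^0_3$
class. The condition that $M(Z)$ is infinite is $\Pi^0_2$. Since $S_c$ is
$\Delta^0_2$, the condition that $M(Z)$ has infinitely many prefixes in
$S_c$ is $\Pi^0_3$. By Lemma \ref{char}, an infinite output $M(Z)$ fails
to be i.o.\ $C$-trivial exactly when
\[
\forall d\ \exists N\ \forall\sigma\ \big[\,\text{if $|\sigma|>N$ and
$\sigma$ is a prefix of $M(Z)$, then $C(\sigma\mid|\sigma|)>d$}\,\big].
\]
The bracketed condition is $\Pi^0_1$, so this is also $\Pi^0_3$. Thus a
weakly 3-random oracle avoids $\mathcal D_c$ for all $M$ and $c$. Together
with Theorem \ref{main}(a), this gives the equivalence.
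\end{proof}

\section{Concluding remarks}

Plain and prefix-free complexity single out the same reals when they are
infinitely often maximal, but not when they are infinitely often minimal.
The largest persistent gap is $\lllog n+O(1)$, and a left-c.e.\ real
attains it.

We do not know whether the approximation in Lemma \ref{construction} is
needed. Specifically, is every real with
$C(X\restr n)\le\log n+\lllog n+O(1)$ for all large $n$ i.o.\ $K$-trivial?
We also do not know whether 2-randomness suffices in Theorem
\ref{probability}.

\end{document}
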